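\documentclass[11pt]{article}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\usepackage[nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclareMathOperator{\un}{un}
\newcommand*{\vv}{\mathbf{v}}
\newcommand*{\pp}{\mathbf{p}}
\newcommand*{\eps}{\varepsilon}

\title{Unavoidable hypergraphs of uniformity five and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r$-uniform hypergraph is \emph{$(n,e)$-unavoidable} if it occurs in every $r$-uniform hypergraph with $n$ vertices and $e$ edges. Chung and Erd\H{o}s asked how many edges it can have, and the order of magnitude was known for $r\leq 4$. We determine it for $r=5$, and for every larger $r$ when $e\geq n^{r-1}$.
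\end{abstract}

An \emph{$r$-graph} is a family of $r$-element sets, called edges, and $\abs{F}$ is the number of edges of $F$. A \emph{sunflower} is an $r$-graph whose edges all contain a set, called the kernel, and are pairwise disjoint outside it. For instance, $123,145,167$ is a sunflower with kernel $\{1\}$. We keep $r$ fixed, allow all implicit constants to depend on it, and always assume that $n$ is large and $1\leq e\leq\frac12\binom nr$.

An $r$-graph $F$ is \emph{$(n,e)$-unavoidable} if every $r$-graph with $n$ vertices and $e$ edges contains a copy of $F$. For example, when $r=2$, the star with $\lceil 2e/n\rceil$ edges is unavoidable. We write $\un_r(n,e)$ for the largest number of edges in an $(n,e)$-unavoidable $r$-graph.

Chung and Erd\H{o}s \cite{ce2,ce3} asked for the order of magnitude of $\un_r(n,e)$, and treated $r=2$ and $r=3$. The question appears in the problem collections \cite{chung,furedi}. Buci\'c, Dragani\'c, Sudakov and Tran \cite{bdst} repaired a gap in the case $r=3$ and solved the case $r=4$. For general $r$, Brada\v{c}, Buci\'c and Sudakov \cite{bbs} determined how large an unavoidable sunflower can be.

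Here we solve the first open case, $r=5$, and the dense range in all higher uniformities.
\begin{theorem}\label{thm:five}
Up to a constant factor, $\un_5(n,e)$ equals
\[
\begin{cases}
1&\text{if } e\leq n^2,\\
(e/n^2)^{1/3}&\text{if } n^2\leq e\leq n^{7/2},\\
e/n^3&\text{if } n^{7/2}\leq e\leq n^{11/3},\\
(e/n)^{1/4}&\text{if } n^{11/3}\leq e\leq n^4,\\
e^{5/4}/n^{17/4}&\text{if } n^4\leq e\leq n^{85/21},\\
e^{1/5}\log n/\log(n^5/e)&\text{if } n^{85/21}\leq e.
\end{cases}
\]
\end{theorem}
\begin{theorem}\label{thm:dense}
For $r\geq5$ and $e\geq n^{r-1}$,
\[
\un_r(n,e)=\Theta\left(\min\left\{\frac{e}{n^{r-1}}\Bigl(\frac en\Bigr)^{1/(r-1)},\ \frac{e^{1/r}\log n}{\log(n^r/e)}\right\}\right).
\]
\end{theorem}
For large $r$ we can go down to $e=n^{r-\Omega(\sqrt r)}$, except in short windows above the integer powers of $n$.
\begin{theorem}\label{thm:large}
Let $t\geq1$ and $r\geq14(t+1)^2$ be integers, and let $\gamma\eqdef 4(t+1)^3/r^2$. If $n^{r-t-1+\gamma}\leq e\leq n^{r-t}$, then $\un_r(n,e)=\Theta\bigl((e/n^t)^{1/(r-t)}\bigr)$.
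\end{theorem}
All of these results, old and new, agree with the formula $\un_r(n,n^{r-t})=\Theta(n^{(r-2t)/(r-t)})$ for integers $1\leq t\leq r/2$. However, that formula fails at $r=6$, $t=2$.
\begin{theorem}\label{thm:six}
We have $\un_6(n,n^4)=O(n^{4/9})$.
\end{theorem}
For $r\geq6$ we do not determine $\un_r(n,e)$ in the whole range.

Our lower-bound arguments resemble those that Bukh and Rudenko \cite{br} used for twins in permutations. They obtain a small piece from the fact that two among any three candidates are compatible. They then discard everything that could interfere with that piece, repeat, and glue the pieces together. In a second argument they avoid a logarithmic loss by using typical degrees in place of the maximum degree. In our setting the candidates are the parts of an $r$-partite hypergraph, and an inequality between degrees takes over the role of the lemma on common subsequences that they use. The hypergraphs produced by the gluing are the generalized stars of \cite{ce3,bdst} and their disjoint unions, and our constructions for the upper bounds are modelled on those in \cite{bdst}.

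\section*{Proof of \Cref{thm:five}}
The last two cases are contained in \Cref{thm:dense}, so it suffices to treat $e\leq n^4$. We state the tools for general $r$, as we use them in the later sections too. Define $d$ by $e=n^{r-d}$.

For a function $f$ on the subsets of a finite set $V$, and for $x\notin T$, put $f(x\mid T)\eqdef f(T\cup\{x\})-f(T)$. We omit the braces around small sets. Call $f$ a \emph{profile} if $f(\emptyset)=0$ and the increments $f(x\mid T)$ are nonnegative and nondecreasing in $T$. The \emph{weight} of $f$ is $f(V)$. It is the sum of the increments along any ordering of $V$. A sequence $0=B_0\leq B_1\leq\dots\leq B_r$ \emph{fits} a profile $f$ on $[r]$ if $[r]$ has an ordering $x_1,\dotsc,x_r$ such that
\[
f(x_\ell\mid x_1,\dotsc,x_i)\leq 1-(B_\ell-B_i)\qquad\text{whenever }B_i<B_\ell.
\]

\begin{lemma}\label{lem:glue}
If $B_0,\dotsc,B_r$ fits every profile on $[r]$ of weight at most $d$, then $\un_r(n,e)=\Omega(n^{B_r})$.
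\end{lemma}
\begin{proof}
Any $r$-graph with $n$ vertices and $e$ edges has an $r$-partite subgraph $H$ with $m=\Omega(e)$ edges. Regard $H$ as a subset of $[n]^r$. For $\vv\in H$ and $T\subset[r]$, let $\deg(\vv_T)$ count the edges that agree with $\vv$ on $T$, and put
\[
g_\vv(T)\eqdef\log_n\bigl(n^{\abs T}\deg(\vv_T)/m\bigr).
\]
For a uniformly random edge $\vv$ and distinct $x,x'\notin T$, both
\[
\frac{m}{n\deg(\vv_x)}\qquad\text{and}\qquad
\frac{\deg(\vv_{T\cup x})\deg(\vv_{T\cup x'})}{\deg(\vv_T)\deg(\vv_{T\cup\{x,x'\}})}
\]
have expectation at most $1$. For the first, group the edges by $\vv_x$. For the second, group them by $\vv_{T\cup\{x,x'\}}$, and then sum over the coordinates $x$ and $x'$. By Markov's inequality there is $\eta=O(1/\log n)$ such that at least half of the edges satisfy
\[
g_\vv(x)\geq-\eta\quad\text{and}\quad g_\vv(x\mid T\cup x')\geq g_\vv(x\mid T)-\eta\qquad\text{for all }T,x,x'.
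\]
For such an edge, $g_\vv(T)+\eta\binom{\abs T+1}{2}$ is a profile of weight at most $d+O(\eta)$. Scaling it down if necessary, we get a profile of weight at most $d$ that is within $O(\eta)$ of $g_\vv$. The sequence $B$ fits this profile, and at least $m/(2\cdot r!)$ edges yield the same ordering. Let $E$ be the set of these edges, and rename the parts so that the ordering is $1,\dotsc,r$. As $n^\eta=O(1)$, there is a constant $C$ such that
\begin{equation}\label{eq:spread}
\deg(\vv_{[i]\cup\ell})\leq Cn^{B_i-B_\ell}\deg(\vv_{[i]})\qquad\text{for all }\vv\in E\text{ and }0\leq i<\ell\leq r.
\end{equation}
(When $B_i=B_\ell$, this is trivial.)

Let $\delta>0$ be a small constant, and put $b_i\eqdef\lceil\delta n^{B_i-B_{i-1}}\rceil$ and $\alpha_i\eqdef2^{-i-1}/r!$. Let $F_r$ be a single edge. Let $F_i$ be the $r$-partite union of $b_{i+1}$ copies of $F_{i+1}$ that share their vertices in the first $i$ parts and are otherwise disjoint. We show by downward induction on $i$ that if $\pp$ consists of the first $i$ vertices of an edge, then any $\alpha_i\deg(\pp)$ or more edges of $E$ through $\pp$ contain a copy of $F_i$ that respects the parts. The case $i=r$ is clear.

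For $i<r$ we find the copies of $F_{i+1}$ one at a time. As long as there are fewer than $b_{i+1}$ of them, they use at most $2^r\delta n^{B_\ell-B_i}$ vertices of part $\ell$, for each $\ell>i$. Discard the edges that contain any of these vertices. By \eqref{eq:spread}, we lose at most $r2^rC\delta\deg(\pp)\leq\alpha_{i+1}\deg(\pp)$ edges, so at least $\alpha_{i+1}\deg(\pp)$ remain. By averaging, some extension $\pp'$ of $\pp$ to part $i+1$ lies in at least $\alpha_{i+1}\deg(\pp')>0$ of the remaining edges. The induction hypothesis then supplies the next copy.

Thus $F_0\subset E$. The $r$-graph $F_0$ does not depend on $H$, and it has at least $\delta^rn^{B_r}$ edges.
\end{proof}

Fix a profile $f$ on $[r]$ of weight at most $d$. Call $a\in[r]$ a \emph{root} if $f(x\mid a)\leq d/2$ for all $x\neq a$. Call distinct $u,z\in[r]$ \emph{compatible} if $f(u\mid M)\leq d/2$ and $f(z\mid M)\leq d/2$, where $M\eqdef[r]\setminus\{u,z\}$.
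\begin{claim}\label{claim}
Let $r\geq5$, let $y\eqdef d/(r-1)$, and let $0\leq\eps\leq y-d/r$. Then there are a root $a$ and compatible $u,z\neq a$ such that
\[
f(z)\leq y-\eps,\qquad f(z\mid a)\leq y,\qquad f(u)\leq y,\qquad f(u\mid a)\leq y+\eps.
\]
\end{claim}

The lower bounds in \Cref{thm:five} follow. Indeed, let $r=5$ and $1\leq d\leq2$, and put $c\eqdef\min(2-d,1-d/4)$. Apply Claim~\ref{claim} with $\eps=0$, and list $a$ first and $u,z$ last. This shows that $(B_1,\dotsc,B_5)=(0,c/2,c/2,c,c)$ fits $f$. By Lemma~\ref{lem:glue},
\[
\un_5(n,e)=\Omega\bigl(\min\{e/n^3,(e/n)^{1/4}\}\bigr)\qquad\text{for }n^3\leq e\leq n^4.
\]
The bound $\un_5(n,e)=\Omega\bigl((e/n^2)^{1/3}\bigr)$ is known: by \cite[Theorem 1]{bbs}, a $5$-graph with no $k$-edge sunflower with a two-element kernel has $O(n^2k^3)$ edges.\medskip

We turn to the proof of the claim. It rests on two observations. First, $u$ and $z$ are compatible whenever $f(M)\geq d/2$. Second, \emph{among any three elements, two are compatible}. To see this, put $\psi(x)\eqdef f(x\mid[r]\setminus x)$, and note that $f(u\mid M)\leq\min\{\psi(u),d-\psi(z)\}$. So $u$ and $z$ are compatible if $\psi(u)$ and $\psi(z)$ are on the same side of $d/2$.

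Draw an arc from $x$ to $x'$ if $f(x'\mid x)>y$, and call it \emph{strong} if $f(x'\mid x)>d/2$. Thus the roots are the elements from which no strong arc leaves. Since the weight is at most $d=(r-1)y$, no element reaches all the others along arcs. For the same reason, there is no directed path of two strong arcs on three elements, and no two strong arcs are disjoint. In particular, there is at most one strong $2$-cycle.

Suppose first that $f(x)\leq y-\eps$ for all $x$. It is enough to find a root $a$ and compatible $u,z\neq a$ that receive no arc from $a$. If some root misses three or more of the other elements, the second observation provides them. If it misses exactly two, $u$ and $z$, then $f(M)\geq(r-3)y\geq d/2$, and the first observation applies. So assume that every root has at least $r-2$ out-neighbors.

A root exists, for otherwise every element would lie on a strong $2$-cycle. Let $a$ be a root, and let $w$ be the unique element that it does not reach. Let $X$ be the set of elements other than $w$ that $w$ reaches. Then $a\notin X$, as otherwise $w$ would reach everything. Every $x\in X$ is reached from both $a$ and $w$, and so $x$ has an arc to neither of them. Hence $x$ is not a root, and a strong arc leads from $x$ into $X$. It follows that every element of $X$ lies on a strong $2$-cycle inside $X$, and so $\abs X\leq2<r-2$. Therefore $w$ is not a root. But then a strong arc from $w$ enters a strong $2$-cycle, which creates a forbidden path.

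Suppose next that $f(a)>y-\eps\geq d/r$, where $a$ is chosen to maximize $f(a)$, and suppose that $a$ is a root. Let $z$ and $u$ have the smallest and the second smallest value of $f(\,\cdot\mid a)$. Since $\sum_{x\neq a}f(x\mid a)\leq d-f(a)$, we have
\[
f(z)\leq f(z\mid a)\leq\frac dr\qquad\text{and}\qquad f(u\mid a)\leq\frac{d-f(a)}{r-2}\leq y+\eps.
\]
Also $f(u)\leq y$, because either $f(u)\leq f(a)\leq y$, or $f(a)>y$ and $f(u)\leq f(u\mid a)\leq y$. So we are done if $u$ and $z$ are compatible. If they are not, then $f(M)<d/2$, and some $z'\in M\setminus a$ satisfies
\[
f(z'\mid a)\leq\frac{d/2-d/r}{r-3}\leq\frac dr.
\]
By the second observation $z'$ is compatible with $u$ or with $z$, and either pair will do.

Finally, suppose that this $a$ is not a root, and that a strong arc goes from $a$ to $b$. As $f(a)\geq f(b)$, the reverse arc is strong too. Put $R\eqdef[r]\setminus\{a,b\}$. Since $f(a,b)>d/2+d/r$, we have $f(R)<d/2-d/r$, and all pairs in $R$ are compatible. All elements of $R$ are roots, because a strong arc from $R$ would either enter the $2$-cycle or be disjoint from it. Pick $a'\in R$, and let $z,u\in R\setminus a'$ have the smallest and the second smallest value of $f(\,\cdot\mid a')$. Then $f(z\mid a')\leq f(R)/(r-3)\leq d/r$. If $r\geq6$, then also $f(u\mid a')\leq f(R)/(r-4)\leq d/r$. If $r=5$, we ensure that $f(u\mid a')\leq y$ by picking an $a'$ with no arc into $R$. It exists, as otherwise the three elements of $R$ would carry a directed path of two arcs, giving $f(R)>2y=d/2$. In both cases $a',u,z$ are as required, and the claim is proved.\medskip

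For the upper bounds we need the following facts. A \emph{test} is an $r$-graph with $O(n)$ vertices and $\Omega(e)$ edges.
\begin{lemma}\label{lem:test}
Let $F$ be $(n,e)$-unavoidable.
\begin{enumerate}
\item[(a)] Given $O(1)$ tests, some subgraph of $F$ with $\Omega(\abs F)$ edges embeds into each of them.
\item[(b)] Any $v$ vertices span $O\bigl(v\log n/\log(n^r/e)\bigr)$ edges of $F$.
\item[(c)] If $e\leq n^{r-1}$, then any set of $v\geq1$ vertices has only $O(v)$ subsets that are contained in edges of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Subgraphs of $F$ are unavoidable, so it is enough to consider one test $H$. By passing to a random subset of the vertices, or by adding isolated vertices, we may assume that $H$ has $n$ vertices. While fewer than $e\leq\frac12\binom nr$ sets are covered, a randomly placed copy of $H$ covers $\Omega(e)$ new $r$-sets on average. So a union of $O(1)$ copies has at least $e$ edges, and hence contains $F$. One of the copies contains $\Omega(\abs F)$ edges of $F$.

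(b) If the vertices span $k$ edges, these edges must occur in a uniformly random $r$-graph with $e$ edges. Hence $n^v\bigl(e/\binom nr\bigr)^k\geq1$.

(c) Define $p$ by $p^{\binom r2}=n^{-1/2}$. With probability at least $\frac12n^{-1/2}$, the random graph $G(n,p)$ has at least $\frac12n^{-1/2}\binom nr\geq e$ cliques of size $r$, and then these cliques contain $F$. So, if $k$ pairs of the $v$ vertices lie in edges of $F$, then $n^vp^k\geq\frac12n^{-1/2}$, and $k=O(v)$. Thus the graph of pairs covered by $F$ has bounded degeneracy. Such a graph has $O(v)$ cliques on any $v$ vertices.
\end{proof}

Most of our tests are of two kinds; their parameters are rounded up to integers. The first is the complete $r$-partite $r$-graph $K(n_1,\dotsc,n_r)$. For the second, given $1\leq k\leq n$, pick a prime $q\geq r$ of order $n/k$. Let $P(j,k)$ have $r$ parts, each a copy of $\mathbb F_q\times[k]$. Its edges are the tuples $\bigl((\phi(1),s_1),\dotsc,(\phi(r),s_r)\bigr)$, where $\phi$ is a polynomial of degree less than $j$ and $s_i\in[k]$. It has $\Theta(n^jk^{r-j})$ edges, and the edges through any $j$ vertices cover at most $rk$ vertices. In particular, any $j$ vertices lie in at most one edge of $P(j,1)$.

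Let $t\geq1$ and $n^t\leq e\leq n^{r-t}$, and put $k\eqdef(e/n^t)^{1/(r-t)}$. Use the tests $K(1,\dotsc,1,n,\dotsc,n)$, with $t$ ones, and $P(t,k)$. The edges of a common subgraph share $t$ vertices, and so they cover $O(k)$ vertices. Lemma~\ref{lem:test} gives
\begin{equation}\label{eq:upper}
\un_r(n,e)=O\bigl((e/n^t)^{1/(r-t)}\bigr)\qquad\text{for }n^t\leq e\leq n^{r-t}.
\end{equation}
Take $r=5$ and $t=1,2$. Since $\un_5(n,e)$ is monotone in $e$, it only remains to show that $\un_5(n,e)=O(k+D)$ for $n^3\leq e\leq n^4$, where now $k\eqdef(e/n^2)^{1/3}$ and $D\eqdef e/n^3$.

Let $H$ be the $5$-partite $5$-graph in which an edge consists of one of $D$ disjoint pairs joining the first two parts, and of arbitrary vertices from three further parts of size $n$. By Lemma~\ref{lem:test}(a), we may assume that our unavoidable $F$ embeds into each of
\[
H,\quad K(1,n,n,n,n),\quad K(\sqrt D,\sqrt D,n,n,n),\quad P(2,k),\quad P(3,\sqrt D),\quad P(4,1).
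\]
The two complete tests show that all edges of $F$ contain a vertex $a$, and that they all meet a set $W$ of $O(\sqrt D)$ vertices other than $a$. If $a$ is embedded in one of the first two parts of $H$, then the edges of $F$ share two vertices. In this case $P(2,k)$ and Lemma~\ref{lem:test}(c) give $\abs F=O(k)$.

Otherwise, each edge of $F$ contains one of $O(D)$ disjoint pairs that avoid $a$. Only $O(\sqrt D)$ of these pairs meet $W$. By $P(3,\sqrt D)$ and Lemma~\ref{lem:test}(c), each pair lies, together with $a$, in $O(\sqrt D)$ edges. So the pairs meeting $W$ account for $O(D)$ edges. Every other edge contains a triple made of one of the pairs and a vertex of $W$. By Lemma~\ref{lem:test}(c) there are $O(D)$ such triples, and by $P(4,1)$ each of them, together with $a$, determines the edge. Hence $\abs F=O(D)$.

\section*{Proof of \Cref{thm:dense}}
A common subgraph of the tests $K(e/n^{r-1},n,\dotsc,n)$ and $P\bigl(1,(e/n)^{1/(r-1)}\bigr)$ has $O\bigl((e/n^{r-1})(e/n)^{1/(r-1)}\bigr)$ non-isolated vertices. A subgraph of the test $K(e^{1/r},\dotsc,e^{1/r})$ has $O(e^{1/r})$ vertices. The upper bound now follows from Lemma~\ref{lem:test}(a) and (b). Indeed, the factor $\log n/\log(n^r/e)$ is bounded if $e\leq n^{r-1/4}$, and for larger $e$ the second term of the minimum is the smaller one.

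For the lower bound, note that $d\leq1$. Put $y\eqdef d/(r-1)$ and $\eps\eqdef\min(1-d,\,y-d/r)$, and let
\[
(B_1,\dotsc,B_r)\eqdef\bigl(\eps,\tfrac12,\dotsc,\tfrac12,1-y,1-y+\eps\bigr).
\]
Given a profile of weight at most $d$, take $a,u,z$ from Claim~\ref{claim}, and set $x_1=a$, $x_{r-1}=u$ and $x_r=z$. We check the condition in the definition of fitting for each pair $(i,\ell)$. For $(0,1)$ and $(r-1,r)$ it holds because every increment is at most $d\leq1-\eps$. For $2\leq\ell\leq r-2$ only $i\leq1$ matters, and it holds because $a$ is a root. For $\ell\geq r-1$ and $2\leq i\leq r-2$ it holds because $u$ and $z$ are compatible. For $\ell\geq r-1$ and $i\leq1$ it amounts to the four inequalities of the claim.

Since $B_r=\min(2-d-y,\,1-d/r)$, Lemma~\ref{lem:glue} gives the required bound without the factor $\log n/\log(n^r/e)$. This is enough when $e\leq n^{r-1/4}$.

For $e>n^{r-1/4}$ we glue denser pieces. Again pass to $H\subset[n]^r$ with $m=\Theta(e)$ edges, and put $k\eqdef(m/2)^{1/r}$. Each part has at most $k$ vertices of degree above $m/k$, and these vertices span at most $m/2$ edges. So, after renaming the parts, there is a set $E$ of at least $m/(2r)$ edges whose last vertex has degree at most $m/k$. Let $p=\Theta(e/n^r)$ be a lower bound for $m/(4rn^r)$ that does not depend on $H$, and put
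\[
s\eqdef\left\lfloor\frac{\log n}{2\log(2/p)}\right\rfloor=\Theta\left(\frac{\log n}{\log(n^r/e)}\right).
\]
It suffices to find $\lfloor\delta e^{1/r}/\sqrt n\rfloor$ vertex-disjoint copies of $K(1,\dotsc,1,s,\sqrt n)$ in $E$, where $\delta>0$ is a small constant.

Suppose that we have fewer, and discard the edges that meet them. The vertices used in the last part cost $O(\delta m)$ edges. The $O(\sqrt n\log n)$ vertices used in the other parts cost $O(n^{r-1/2}\log n)=o(m)$ edges. So at least $m/(4r)$ edges remain. For some choice of the first $r-2$ vertices, they induce a bipartite graph of density at least $p$ between the last two parts. By convexity, some $s$ vertices of part $r-1$ have at least $n\binom{pn}{s}/\binom ns\geq n(p/2)^s\geq\sqrt n$ common neighbors. This is the next copy.

\section*{Proof of \Cref{thm:large}}
The upper bound is \eqref{eq:upper}. The lower bound uses a result of Frankl and Katona \cite{fk}, whose proof is also given in \cite{bbs}.
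\begin{lemma}\label{lem:fk}
Given $p+1$ subsets of a $p$-element set, not necessarily distinct, there is an $s\geq1$ such that some $s$ of them have exactly $s-1$ common elements.
\end{lemma}

For a profile $f$ on $V$, call $A\subsetneq V$ a \emph{$w$-flat} if $f(x\mid A)\leq w$ for all $x\notin A$. An intersection of $w$-flats is a $w$-flat. The next lemma transfers an argument of Frankl and F\"uredi \cite{ff}, also used in \cite{bbs}, to profiles.
\begin{lemma}\label{lem:flat}
Let $f$ be a profile of weight at most $d$ on a set $V$ of size $N\geq2p+1$.
\begin{enumerate}
\item[(a)] There is a $\frac{d}{N-p}$-flat $A$ with $p\leq\abs A\leq N-p-1$.
\item[(b)] There is a $\frac d{p+1}$-flat of size $p$, and there is one of size $N-p-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be $N-p$ in (a) and $p+1$ in (b), and consider $(d/D)$-flats. Every set of size at most $N-D$ lies in a flat, for otherwise we could add $D$ elements to it, each with increment above $d/D$. So a minimal set $S$ that lies in no flat has $\abs S\geq N-D+1\geq p+1$. For each $x\in S$ there is a flat $A_x$ with $A_x\cap S=S\setminus x$.

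Choose disjoint $X\subset S$ and $Y\subset V$ with $\abs X=p+1$ and $\abs Y=p$. Apply Lemma~\ref{lem:fk} to the sets $A_x\cap Y$ with $x\in X$. The intersection $A$ of the corresponding $s$ flats has exactly $(p+1-s)+(s-1)=p$ elements in $X\cup Y$. This proves (a).

In (b) we have $\abs{V\setminus S}\leq p$, so we may choose $Y\supset V\setminus S$. Before applying Lemma~\ref{lem:fk}, intersect each $A_x$, $x\in X$, with all the $A_{x'}$ for $x'\notin X\cup Y$. Then $A\subset X\cup Y$, and so $\abs A=p$. For the other flat, fix a set $Z$ of size $N-2p-1$, and add $Z$ to a flat of size $p$ of the profile $T\mapsto f(T\cup Z)-f(Z)$ on $V\setminus Z$.
\end{proof}
We call the last profile the \emph{contraction} of $f$ by $Z$. Neither contraction nor restriction increases the weight.

Put $y\eqdef d/(r-t)$, $c\eqdef1-y$ and $\beta\eqdef d/(r-4t-2)-y$. Since $d\leq t+1-\gamma$ and $r\geq14(t+1)^2$, we have
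\[
(7t+6)y\leq\tfrac12,\qquad 0<\beta\leq4(t+1)^2/r^2<c/2,\qquad d/(t+1)\leq1-\beta.
\]
Let $(p_1,p_2,p_3,p_4)\eqdef(t,\,2t+1,\,r-2t-2,\,r-t-1)$. Let $B_i$ be $0$, $\beta$, $c/2$, $c-\beta$ and $c$ on the intervals $[0,p_1]$, $(p_1,p_2]$, $(p_2,p_3]$, $(p_3,p_4]$ and $(p_4,r]$, respectively. As $n^c=(e/n^t)^{1/(r-t)}$, by Lemma~\ref{lem:glue} we need to show that $B$ fits every profile $f$ of weight at most $d$. For that it suffices to find $S_1\subset S_2\subset S_3\subset S_4$ with $\abs{S_j}=p_j$ such that, for all $j\leq k$ and $x\notin S_k$,
\begin{equation}\label{eq:chain}
f(x\mid S_j)\leq
\begin{cases}
1-\beta&\text{if }(j,k)=(1,1),(4,4),\\
1/2&\text{if }(j,k)=(1,2),(2,2),(3,3),(3,4),\\
y+\beta&\text{if }(j,k)=(1,3),(2,3),(2,4),\\
y&\text{if }(j,k)=(1,4).
\end{cases}
\end{equation}
Any ordering in which these sets are initial segments then works.

Suppose that there is a $y$-flat $A$ with $4t+3\leq\abs A\leq r-4t-3$. We use Lemma~\ref{lem:flat}(b) four times. With $p=2t+1$, the restriction to $A$ gives $S_2\subset A$, and the contraction by $A$ gives $S_3\supset A$. Both are $\frac12$-flats of $f$. With $p=t$, the restriction to $S_2$ gives $S_1$, and the contraction by $S_3$ gives $S_4$. Both are $(1-\beta)$-flats of $f$. This proves the first two lines of \eqref{eq:chain}. The last two hold because $S_2\subset A\subset S_3$.

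Suppose now that there is no such flat. By Lemma~\ref{lem:flat}(a), there is still a $y$-flat $A$ with $p_1\leq\abs A\leq p_4$. List first the elements of $A$ and then the rest, always taking an available element with the largest increment. Call the list $x_1,\dotsc,x_r$ and the increments $y_1,\dotsc,y_r$, and let $S_j$ consist of the first $p_j$ elements. If $i<h\leq\ell$, then either $x_\ell$ was available at step $h$, or $h\leq\abs A<\ell$. Hence
\begin{equation}\label{eq:greedy}
f(x_\ell\mid x_1,\dotsc,x_i)\leq\max(y,y_h)\qquad\text{whenever }i<h\leq\ell.
\end{equation}
For $4t+3\leq h-1\leq r-4t-3$ the set $\{x_1,\dotsc,x_{h-1}\}$ is not a $y$-flat, and so $y_h>y$ by \eqref{eq:greedy}. There are $r-8t-5$ such $h$. As the increments sum to at most $d$, each of $y_1,\dotsc,y_r$ is at most $d-(r-8t-6)y=(7t+6)y\leq\frac12$. With \eqref{eq:greedy}, this gives the first two lines of \eqref{eq:chain}. Among the $r-4t-2$ indices $h$ with $p_2<h\leq p_3+1$, one has $y_h\leq d/(r-4t-2)=y+\beta$, which gives the third line. The fourth holds because $S_1\subset A\subset S_4$.

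\section*{Proof of \Cref{thm:six}}
Put $N\eqdef\lceil n^{4/9}\rceil$. Let $H$ have three parts equal to $\mathbb Z/N\mathbb Z$ and three parts of size $n$. Its edges are the tuples whose first three coordinates sum to one of $1,\dotsc,\lceil n^{1/9}\rceil$. Then $\abs H\geq n^4$. By Lemma~\ref{lem:test}(a), we may assume that our unavoidable $F$ embeds into each of
\[
H,\qquad K(1,1,n,n,n,n),\qquad P(3,n^{1/3}),\qquad P(4,1).
\]
In particular, all edges of $F$ contain two vertices $a$ and $b$.

If both $a$ and $b$ are embedded in the small parts of $H$, then $F$ uses $O(n^{1/9})$ vertices of the third small part. By $P(3,n^{1/3})$ and Lemma~\ref{lem:test}(c), each of them lies in $O(n^{1/3})$ edges, and so $\abs F=O(n^{4/9})$. Otherwise, every edge of $F$ has two vertices other than $a$ and $b$ in the small parts. By $P(4,1)$ this pair determines the edge, and by Lemma~\ref{lem:test}(c) there are $O(N)$ such pairs. So again $\abs F=O(n^{4/9})$.

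\end{document}
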